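\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Bergman kernel zeros on full sections]
{Bergman Kernel Zeros on Full Sections of Generalized Hartogs Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 30C15, 11J70}
\keywords{Bergman kernel, generalized Hartogs triangle, monomial polyhedron,
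Lu Qi-Keng problem, continued fraction}

\begin{document}

\begin{abstract}
We count the zeros of the Bergman kernel of
$H_\gamma=\{|z_1|^\gamma<|z_2|<1\}$ on the whole section
$z_2\overline{w_2}=t$, for every $\gamma>0$ and every $0<|t|<1$.
The partial Blaschke sums of the zeros are given, up to an error bounded
independently of $\gamma$, by an explicit function of the continued
fraction of $1/\gamma$. For irrational $\gamma$, every section has
infinitely many zeros, and they violate the Blaschke condition.
For rational $\gamma$, we find the exact number of zeros on all sections
near the vertex and list the zero-free sections. Fu had counted the zeros
in a shrinking part of the section, for $1<\gamma<2$ and small $t>0$.
We also solve the Lu Qi-Keng problem for monomial polyhedra with real
exponents in every dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $K_\Omega$ be the Bergman kernel of a domain $\Omega\subset\C^d$.
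One calls $\Omega$ a \emph{Lu Qi-Keng domain} when $K_\Omega$ vanishes
nowhere on $\Omega\times\Omega$; Boas~\cite{Boas} surveys the subject.
The polydisc has this property, but its finite quotients need not.
The symmetrized polydisc in dimension at least three is an
example~\cite{NikolovZwonek}.

A much studied test case is the family of generalized Hartogs triangles
\[
 H_\gamma=\{(z_1,z_2)\in\C^2:|z_1|^\gamma<|z_2|<1\},\qquad\gamma>0 .
\]
The kernel of $H_\gamma$ is a holomorphic function $K_\gamma(s,t)$ of
$s=z_1\overline{w_1}$ and $t=z_2\overline{w_2}$, and $(s,t)$ ranges over
all of $H_\gamma$. Zeros were found by Edholm~\cite{Edholm} for integers
$\gamma\ge2$, by Edholm and McNeal~\cite{EdholmMcNeal} for real
$\gamma>2$, and by Edholm and Mathew~\cite{EdholmMathew} for certain
rational exponents tending to $1$. For $\gamma=m/n>1$ in lowest terms,
Deng and Fu~\cite{DengFu} showed that the line $s=t$ carries exactly
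$m-n$ zeros.

The remaining exponents were treated by Fu~\cite[Theorem~1.1]{Fu}.
For $1<\gamma<2$ and sufficiently small $t>0$, the function
$K_\gamma(\cdot,t)$ has exactly $\lceil(\gamma-1)^{-1}\rceil-1$ zeros in a
disk $|s|<R_\gamma t$, and they are simple. It follows that $H_\gamma$ is
a Lu Qi-Keng domain only for $1/\gamma\in\Z$ \cite[Corollary~1.2]{Fu}.
The whole section is the disk $|s|<|t|^{1/\gamma}$, and the proportion of
it covered by $|s|<R_\gamma t$ tends to zero with $t$. Fu also proved a
lower bound of order $(\gamma-1)^{-1}$ for $0<t<3-2\sqrt2$ and $\gamma$
near $1$ \cite[Theorem~1.3]{Fu}. These results leave the following open.

\begin{question}
For arbitrary $\gamma>0$ and complex $0<|t|<1$, how many zeros does
$K_\gamma(\cdot,t)$ have on the whole section $|s|<|t|^{1/\gamma}$?
\end{question}

Write $\D$ for the unit disk, $\D^*=\D\setminus\{0\}$, and
$\theta=1/\gamma$. For $t\in\D^*$ take the principal value of $t^\theta$,
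and let $Z_{\gamma,t}$ be the zeros, repeated according to multiplicity, of
\[
 \zeta\longmapsto K_\gamma(t^\theta\zeta,t),\qquad\zeta\in\D .
\]
If $w$ and $z_2$ are fixed and $w_1\ne0$, the admissible values of $z_1$
correspond to $|\zeta|<r$ with $r=|w_1|/|w_2|^\theta$. Thus $r\to1$ means
that $w$ approaches the curved part of the boundary.

Let $\theta=[a_0;a_1,a_2,\dots]$ be the continued fraction expansion, taken
as short as possible if $\theta$ is rational. Let $q_0=1,q_1,\dots$ be
the denominators of the convergents, and put
\begin{equation}\label{eq:S}
 S_j=1+\sum_{i=1}^j\log\bigl(1+\min(a_i,j)\bigr),\qquad
 j(r)=\max\Bigl\{j:q_j\le\frac1{1-r}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
For each $t\in\D^*$ there is a constant $C_t$ such that, for all
$\gamma>0$ and $0<r<1$,
\begin{equation}\label{eq:main}
 \Bigl|\sum_{\zeta\in Z_{\gamma,t},\ |\zeta|<r}(1-|\zeta|)
 -2\log S_{j(r)}\Bigr|\le C_t .
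\end{equation}
More generally, for every $\chi\in C^2(\R/\Z)$,
\begin{equation}\label{eq:main-chi}
 \Bigl|\sum_{\zeta\in Z_{\gamma,t},\ 0<|\zeta|<r}(1-|\zeta|)\,
 \chi\Bigl(\frac{\arg\zeta}{2\pi}\Bigr)
 -2\log S_{j(r)}\int_0^1\chi\Bigr|\le C_t\|\chi\|_{C^2}.
\end{equation}
\end{theorem}

No Diophantine condition is imposed, and the main term does not involve $t$.

\begin{corollary}\label{cor:irrational}
Let $\gamma$ be irrational and $t\in\D^*$. Then $Z_{\gamma,t}$ is infinite
and accumulates at every point of the unit circle. As $r\to1$,
\[
 \sum_{\zeta\in Z_{\gamma,t},\ |\zeta|<r}(1-|\zeta|)\sim2\log j(r)\to\infty,
\]
and the arguments of these zeros, weighted by $1-|\zeta|$, become
uniformly distributed. If $\log q_j=O(j)$, as is the case for all quadratic
irrationals and for almost every $\gamma$, the sum equals
$2\log\log\frac1{1-r}+O(1)$.
\end{corollary}

For a rational exponent the number of zeros is finite. It depends on $t$,
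and near the vertex it is determined by a modular inverse.

\begin{theorem}\label{thm:rational}
Let $\gamma=m/n$ with $m,n$ coprime positive integers, and let $N$ be the
number of elements of $Z_{\gamma,t}$.
\begin{enumerate}
\item If $m=1$, then $N=0$. If $m=2$, then $N=0$ for $t\in(0,1)$ and $N=1$
for all other $t\in\D^*$. If $m\ge3$, then $1\le N\le2m-3$ for every
$t\in\D^*$. For all but finitely many $t$, every zero is simple.
\item If $m\ge3$ and $0<|t|\le(3m)^{-m}$, then $N=\nu-1$, where $\nu$ is
the integer with
\[
 \nu n\equiv1\pmod m,\qquad m/2<\nu<3m/2 .
\]
\item For fixed $t\in\D^*\setminus[(3-2\sqrt2)^2,1)$, we have $N/m\to1$ as
$m\to\infty$, uniformly in $n$. For $t$ in the excluded interval the same
holds as long as $2n/m$ stays bounded away from $\Z$.
\end{enumerate}
\end{theorem}

For example, for $\gamma=5/3$ and small $t>0$ the disk in \cite{Fu}
contains one zero and the whole section contains six. For $\gamma=\sqrt2$
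the disk contains two and the section infinitely many.

\begin{corollary}\label{cor:sections}
The set $Z_{\gamma,t}$ is finite if and only if $\gamma$ is rational.
It is empty if and only if either $1/\gamma\in\Z$, or
$1/\gamma\in\frac12+\Z$ and $t\in(0,1)$.
\end{corollary}

The argument for Theorem~\ref{thm:rational}(i) also works in higher
dimension. For $M=(M_{ik})\in GL_d(\R)$ put
\[
 U_M=\{z\in(\C^*)^d:|z_1|^{M_{i1}}\cdots|z_d|^{M_{id}}<1,\ 1\le i\le d\}.
\]
The bounded domains of this kind with integer $M$, together with suitable
parts of the coordinate hyperplanes, are the monomial polyhedra. They are
finite abelian quotients of products of disks and punctured
disks~\cite{BCEM}, and their kernels were computed in
\cite{Almughrabi,CCGGW}. Edholm and Mathew
\cite[Section~1]{EdholmMathew} ask when passing to a quotient creates
kernel zeros. The next theorem answers this for monomial polyhedra and
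allows real exponents.

\begin{theorem}\label{thm:poly}
Let $M\in GL_d(\R)$, and let $\Omega$ be either $U_M$ or a bounded domain
with $\Omega\cap(\C^*)^d=U_M$. Then $K_\Omega$ is zero-free if and only if
the rows of $M$ can be multiplied by positive numbers so as to give a matrix
in $GL_d(\Z)$. In that case a monomial map takes $U_M$ biholomorphically
onto $(\D^*)^d$.
\end{theorem}

\begin{corollary}\label{cor:higher}
For real $p_1,\dots,p_d>0$, the domain
$\{|z_1|^{p_1}<\dots<|z_d|^{p_d}<1\}$ is a Lu Qi-Keng domain if and only if
$p_{i+1}/p_i\in\Z$ for $1\le i<d$.
\end{corollary}

The case $d=2$ of Corollary~\ref{cor:higher} is
\cite[Corollary~1.2]{Fu}.

Our starting point is an expansion of the section into double poles along
an orbit of the rotation by $\theta$. For rational $\theta$ it is Bell's
formula~\cite{Bell}, and it is closely related to the Fej\'er-kernel
representation in \cite{DengFu}. Poisson summation is used for another
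purpose in \cite[Section~4]{Fu}. The measure estimates in
Lemma~\ref{lem:arith} are a quantitative form of the shrinking-target
argument of Fuchs and Kim~\cite{FuchsKim}, and sums like $S_j$ occur in a
criterion of Kim~\cite{Kim}.

Three finer questions are not settled here. We do not obtain an asymptotic
formula for the unweighted number of zeros in $|\zeta|<r$, and we do not
prove simplicity of the zeros for irrational $\gamma$. For rational
$\gamma$, we do not have an exact value of $N$ at every $t$.

\section{Preliminary Results}\label{sec:prelim}

Let $\HH$ be the upper half-plane and $\T=\R/\Z$. We write $\|\xi\|$ for the
distance from $\xi$ to $\Z$, $|I|$ for Lebesgue measure on $\T$, and
$\br k=1+|k|$. Constants $c,C$ are positive and absolute, while $c_t,C_t$
depend on $t$ only. Their values may change between occurrences. Put
\[
 \psi(y)=\frac{\pi^2}{\sin^2\pi y}=\sum_{l\in\Z}\frac1{(y-l)^2}
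 =-4\pi^2\sum_{\ell\ge1}\ell e^{2\pi i\ell y}\qquad(y\in\HH).
\]
The first two expressions are also used for real $y$.

\begin{lemma}\label{lem:kernel}
Let $M\in GL_d(\R)$, $\Gamma=M^{-T}\Z^d$ and
$\Gamma_+=\Gamma\cap(0,\infty)^d$. For $z,w\in U_M$ write
$z_k\overline{w_k}=e^{2\pi iu_k}$ and $y=Mu$. Then $y$ ranges over all of
$\HH^d$, and
\[
 K_{U_M}(z,w)=\frac{|\det M|}{\pi^d\prod_kz_k\overline{w_k}}\,\Phi_\Gamma(y),
 \qquad
 \Phi_\Gamma(y)=\sum_{\mu\in\Gamma_+}\mu_1\cdots\mu_d\,e^{2\pi i\mu\cdot y}.
\]
\end{lemma}

\begin{proof}
The square-integrable Laurent monomials form an orthogonal basis of the
Bergman space of a Reinhardt domain. For $\alpha\in\Z^d$ write
$\alpha+\mathbf1=M^T\mu$, where $\mathbf1=(1,\dots,1)$. The substitution
$v=M(\log|z_k|)_k$ gives
\[
 \int_{U_M}|z^\alpha|^2\,dV
 =\frac{(2\pi)^d}{|\det M|}\int_{(-\infty,0)^d}e^{2\mu\cdot v}\,dv .
\]
This is finite exactly when $\mu\in\Gamma_+$, and then equals
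$\pi^d/(|\det M|\,\mu_1\cdots\mu_d)$. Summing over the basis gives the
formula. Finally, $y\in\HH^d$ says that $(z_k\overline{w_k})_k\in U_M$,
and every point of $U_M$ has this form with $|z_k|=|w_k|$.
\end{proof}

Square-integrable holomorphic functions extend across analytic
hypersurfaces, so adding parts of the coordinate hyperplanes does not change
the kernel. Taking $M$ with rows $(1,-\theta)$ and $(0,1)$, we recover the
expansion that follows from \cite[Lemma~3.2]{EdholmMcNeal}:
\begin{equation}\label{eq:series}
 \pi^2st\,K_\gamma(s,t)=\sum_{\ell\ge1}\sum_{b\in\Z}
 \ell\,(b+\ell\theta)_+\,s^\ell t^b .
\end{equation}

Fix $t=e^{2\pi ix}$ with $x\in\HH$ and $-\frac12<\Re x\le\frac12$, and set
\[
 f(\zeta)=16\pi^6t^{1+\theta}K_\gamma(t^\theta\zeta,t),\qquad
 c_k=\frac1{(k-x)^2},\qquad b_k=-k\theta .
\]
Note that $c_k=\br k^{-2}+O_t(\br k^{-3})$.

\begin{lemma}\label{lem:poles}
For $y\in\HH$ and $\zeta=e^{2\pi iy}$,
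\begin{equation}\label{eq:E}
 \zeta f(\zeta)=E(y):=\sum_{k\in\Z}c_k\,\psi(y-b_k).
\end{equation}
Moreover $|f(\zeta)|\le C_t(1-|\zeta|)^{-2}$. For $0<\rho<1$, the number of
zeros of $f$ in $|\zeta|\le\rho$ and the integral
$\int_\T\bigl|\log|f(\rho e^{2\pi i\xi})|\bigr|\,d\xi$ are bounded in terms
of $t$ and $\rho$ alone.
\end{lemma}

\begin{proof}
The function $\phi(u)=\sum_{b\in\Z}(b+u)_+e^{2\pi i(b+u)x}$ is continuous
and $1$-periodic, and \eqref{eq:series} reads
\begin{equation}\label{eq:fphi}
 \zeta f(\zeta)=16\pi^4\sum_{\ell\ge1}\ell\,\phi(\ell\theta)\,\zeta^\ell .
\end{equation}
Its $k$th Fourier coefficient is
$\int_0^\infty ue^{2\pi iu(x-k)}\,du=-c_k/(4\pi^2)$. Inserting the
absolutely convergent Fourier series gives \eqref{eq:E}. The upper bound
for $f$ holds because $\phi$ is bounded.

For $0\le u\le1$ we have $\phi(u)=e^{2\pi iux}(u+(1-u)t)/(1-t)^2$. Hence
$\phi$ has at most one zero on $\T$, and $\phi(0)\ne0$. So $\phi(\theta)$
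and $\phi(2\theta)$ never vanish together, and compactness gives
$|f(0)|+|f'(0)|\ge c_t$ for all $\theta$. By Cauchy's estimate, $|f|$ is
bounded below in terms of $t,\rho$ at some point of $|\zeta|\le\rho/2$.
The Poisson--Jensen formula at that point gives the last two assertions.
\end{proof}

If $\theta=n/m$ in lowest terms, we may group the terms of \eqref{eq:E}
modulo $m$. With $\omega_r=e^{2\pi ib_r}$, this gives
\begin{equation}\label{eq:rational}
\begin{gathered}
 E(y)=\sum_{r=0}^{m-1}C_r\,\psi(y-b_r),\qquad
 C_r=\sum_{k\equiv r\,(m)}c_k=\frac1{m^2}\psi\Bigl(\frac{r-x}m\Bigr)\ne0,\\
 f(\zeta)=-4\pi^2\sum_{r=0}^{m-1}\frac{C_r\omega_r}{(\zeta-\omega_r)^2}
 =\frac{P(\zeta)}{(\zeta^m-1)^2},\qquad\deg P\le2m-2 .
\end{gathered}
\end{equation}

We use the following standard facts about continued fractions
\cite{Khinchin}. We have $q_i=a_iq_{i-1}+q_{i-2}$ with $q_{-1}=0$, so that
$q_i\le2a_iq_{i-1}$ and $q_{i+2}\ge2q_i$. Also
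$\|q_{i-1}\theta\|\le1/q_i$, and $\|k\theta\|\ge1/(2q_i)$ for $0<|k|<q_i$.
Finally $|\theta-p_i/q_i|\le q_i^{-2}$, where $p_i/q_i$ is the convergent.

\begin{lemma}\label{lem:blocks}
Let $q=q_i$, and let $k$ run through $q$ consecutive integers. The points
$b_k\in\T$ are at mutual distance at least $1/(2q)$. Every point of $\T$ is
within $2/q$ of one of them, and each arc $I$ contains $q|I|+O(1)$ of them.
\end{lemma}

\begin{proof}
The first claim is the lower bound for $\|k\theta\|$. Replacing $\theta$ by
$p_i/q_i$ shows that the points differ by less than $1/q$ from the points of
a coset of $q^{-1}\Z/\Z$. This gives the other two claims.
\end{proof}

\begin{lemma}\label{lem:harnack}
Let $F$ be holomorphic on $\D$ with $|F|\le1$, and let $\sigma$ be a segment
in $|z|\le\rho<1$. If $w\in\D$ and $F(w)\ne0$, then
\[
 \int_\sigma\log\frac1{|F|}\,|dz|\le\frac{C_\rho}{1-|w|}\log\frac1{|F(w)|}.
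\]
\end{lemma}

\begin{proof}
Write $\log(1/|F|)$ as a nonnegative harmonic function plus the sum of
$g_a(z)=\log|(1-\bar az)/(z-a)|$ over the zeros $a$ of $F$. Harnack's
inequality deals with the harmonic part. For each $a$ we have
$\int_\sigma g_a\,|dz|\le C_\rho(1-|a|)$, whereas
\[
 g_a(w)\ge\frac{1-e^{-2g_a(w)}}2=\frac{(1-|a|^2)(1-|w|^2)}{2|1-\bar aw|^2}
 \ge\frac{(1-|a|)(1-|w|)}8 . \qedhere
\]
\end{proof}

The last lemma rests on the vanishing of a residue. Relations of this kind
are classical and go back to Stieltjes; compare \cite{Buff}.

\begin{lemma}\label{lem:stieltjes}
Let $\omega_1,\dots,\omega_m$, $m\ge2$, be distinct points of the unit
circle, and let
\[
 R(\zeta)=\sum_{r=1}^m\frac{\lambda_r\omega_r}{(\zeta-\omega_r)^2},
 \qquad\lambda_r\in\C^* .
\]
Then $R$ has at most $2m-3$ zeros in $\D$. If it has none, then all the
ratios $\lambda_r/\lambda_1$ are real.
\end{lemma}

\begin{proof}
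Write $R=P/Q^2$ with $Q=\prod_r(\zeta-\omega_r)$. Then $\deg P\le2m-2$ and
$P(\omega_r)\ne0$. Since $R$ has residue zero at $\omega_1$,
\[
 \sum_{P(a)=0}\frac{\omega_1}{\omega_1-a}
 =2\sum_{r\ne1}\frac{\omega_1}{\omega_1-\omega_r}.
\]
Take real parts and use
$2\Re\frac{\omega_1}{\omega_1-a}=1+\frac{1-|a|^2}{|\omega_1-a|^2}$. We get
\[
 \sum_{P(a)=0}\frac{1-|a|^2}{|\omega_1-a|^2}=2m-2-\deg P\ge0 .
\]
This rules out $2m-2$ roots in $\D$. If there is no root in $\D$, it forces
$\deg P=2m-2$ and puts every root on the unit circle. In that case
$\zeta^{1-m}P(\zeta)$ maps the circle into a real line through $0$. The same
is true of $\zeta^{-m}Q(\zeta)^2$, and hence of their quotient
$\zeta R(\zeta)$. On the circle, $\zeta\omega_r/(\zeta-\omega_r)^2$ is real
and tends to $-\infty$ as $\zeta\to\omega_r$. So every $\lambda_r$ lies on
the line containing the values of $\zeta R(\zeta)$.
\end{proof}

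\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:irrational}}
\label{sec:main}

We estimate $\log|E|$ in $L^1$ on the lines $\Im y=1/q_j$ and then apply
Green's formula. Fix $q=q_j$, and put
\[
 \mathcal K=\{k\in\Z:-q/2<k\le q/2\},\qquad d_k(\xi)=\|\xi-b_k\|+1/q,
\]
\[
 A(\xi)=\sum_{k\in\Z}\frac1{\br k^2d_k^2},\qquad
 B(\xi)=1+\sum_{k\in\Z}\frac1{\br k^2d_k^2}
 \Bigl(\frac1{\br k}+\frac1{qd_k}\Bigr).
\]
The function $A$ will approximate $|E|$, and $B$ will measure the error.
Both change by at most an absolute factor when $\xi$ moves by at most $4/q$.

\begin{lemma}\label{lem:AB}
The following estimates hold.
\begin{enumerate}
\item $\sum_{k\notin\mathcal K}\br k^{-2}d_k^{-2}\le C$ and $A\ge1/36$.
\item $\int_\T B^{2/5}\le C$.
\item $|E(\xi+ih/q)|\le C_t\min(1,h)^{-2}A(\xi)$ for $h>0$.
\item $\Re E(\xi+i/q)\ge A(\xi)-C_tB(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the block $\mathcal K+lq$, $l\ne0$, we have $|k|\ge(|l|-\frac12)q$,
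and $\sum d_k^{-2}\le Cq^2$ by Lemma~\ref{lem:blocks}. Sum over $l$. For the
lower bound, some $k\in\mathcal K$ has $d_k\le3/q$ and $\br k\le2q$.

(ii) The terms with $k\notin\mathcal K$ have a bounded sum by (i). Since
$u\mapsto u^{2/5}$ is subadditive, the others contribute at most
\[
 \sum_{k\in\mathcal K}\Bigl(\br k^{-6/5}\int_\T d_k^{-4/5}
 +\br k^{-4/5}q^{-2/5}\int_\T d_k^{-6/5}\Bigr)
 \le C+Cq^{1/5}q^{-2/5}q^{1/5}.
\]

(iii) Use $|\sin\pi(u+iv)|^2\ge4(\|u\|^2+v^2)$ in \eqref{eq:E}.

(iv) For real $u$ and $d=\|u\|+1/q$, we claim that
\[
 \Re\psi(u+i/q)\ge d^{-2}-Cq^{-1}d^{-3}.
\]
If $\|u\|\ge1/q$, this follows from $\psi(u)\ge\|u\|^{-2}$ and
$|\psi'(u+iv)|\le C\|u\|^{-3}$. Otherwise $qd\le2$, and it follows from
$|\psi(u+i/q)|\le Cd^{-2}$. Now use $c_k=\br k^{-2}+O_t(\br k^{-3})$.
\end{proof}

Where $A$ is not much larger than $B$, the series for $E$ may have
cancellation. The next lemma limits it.

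\begin{lemma}\label{lem:local}
There are $q_*$ and $C_1\ge1$, depending only on $t$, with the following
property. If $q\ge q_*$, $k\in\mathcal K$ and $h=(2C_1B(b_k))^{-1/3}$, then
\[
 |E'(b_k+ih/q)|\ge qh^{-3}.
\]
\end{lemma}

\begin{proof}
Put $y=b_k+ih/q$. We have
$E'(y)=-2\sum_{k',l}c_{k'}(y-b_{k'}-l)^{-3}$. Call $(k',l)$ \emph{near} if
$|b_{k'}+l-b_k|<1/(4q)$. For every $h>0$, the pairs that are not near satisfy
\[
 \sum|c_{k'}|\,|y-b_{k'}-l|^{-3}
 \le C_1\sum_{k'}\br{k'}^{-2}d_{k'}(b_k)^{-3}\le C_1qB(b_k),
\]
and this defines $C_1$.

By Lemma~\ref{lem:blocks}, each block $\mathcal K+pq$, $p\in\Z$, contains at
most one near index. In $\mathcal K$ this index is $k$. Thus the sum of
$c_{k'}(y-b_{k'}-l)^{-3}$ over the near pairs is
\[
 \Bigl(\frac q{ih}\Bigr)^3(c_k+T),\qquad
 T=\sum_{k'\ \mathrm{near},\ k'\ne k}\frac{c_{k'}}{(1+i\tau_{k'})^3},
\]
with real numbers $\tau_{k'}$. The indices occurring in $T$ satisfy
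\[
 c_{k'}=k'^{-2}\bigl(1+O_t(1/q)\bigr),\qquad
 \sum k'^{-2}\le\frac2{q^2}\sum_{p\ge1}\bigl(p-\tfrac12\bigr)^{-2}
 =\frac{\pi^2}{q^2}.
\]
For real $\tau$,
\[
 \Re\frac1{(1+i\tau)^3}+\frac14
 =\frac{(\tau^2-1)^2(\tau^2+5)}{4(1+\tau^2)^3}\ge0 .
\]
Hence $q^2|T|\le10$ and $q^2\Re T\ge-5/2$ for large $q$.

If $|k-x|\le q/4$, then $q^2|c_k|\ge16$. Otherwise $q/5\le|k|\le q/2$ for
large $q$, and $q^2\Re c_k\ge7/2$. In both cases $q^2|c_k+T|\ge1$. Therefore
$|E'(y)|\ge2q(h^{-3}-C_1B(b_k))=qh^{-3}$.
\end{proof}

\begin{lemma}\label{lem:compare}
If $q\ge q_*$, then
$\int_\T\bigl|\log|E(\xi+i/q)|-\log A(\xi)\bigr|\,d\xi\le C_t$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:AB}(iii) bounds $\log^+(|E|/A)$. The arcs
$I_k=\{\|\xi-b_k\|\le2/q\}$, $k\in\mathcal K$, cover $\T$ with bounded
overlap. By Lemma~\ref{lem:AB}(ii), it is enough to prove
\begin{equation}\label{eq:arc}
 \int_{I_k}\log^+\frac{A(\xi)}{|E(\xi+i/q)|}\,d\xi
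 \le\frac{C_t}q\,B(b_k)^{2/5}.
\end{equation}
By Lemma~\ref{lem:AB}(iv), there is $C_2=C_2(t)$ such that
$A(b_k)\ge C_2B(b_k)$ implies $|E(\xi+i/q)|\ge A(\xi)/2$ on $I_k$. Then
\eqref{eq:arc} holds, since $B\ge1$.

Suppose that $A(b_k)<C_2B(b_k)$. Take $h\le1$ from Lemma~\ref{lem:local},
and put $F(w)=E(b_k+w/q)$. Since $|F'(ih)|\ge h^{-3}$, Cauchy's estimate
gives a point $w_0$ with $|w_0-ih|=h/2$ and $|F(w_0)|\ge1/2$. Let $D$ be the
disk with center $i(4+h/4)$ and radius $4$. The point $w_0$ lies in $D$, at
distance at least $h/4$ from the boundary. The segment $[-2+i,2+i]$ lies in
the concentric disk of radius $3.9$.

On $D$ we have $\Im w>h/4$, so Lemma~\ref{lem:AB}(iii) gives
$|F|\le L:=C_th^{-2}A(b_k)$. Enlarging $C_t$, we may assume $A\le L$ on
$I_k$. In the present case $L\le C_tB(b_k)^{5/3}$. Applying
Lemma~\ref{lem:harnack} to $F/L$ on $D$, we obtain
\[
 \int_{I_k}\log\frac L{|E(\xi+i/q)|}\,d\xi\le\frac C{qh}\log(2L)
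 \le\frac{C_t}q\,B(b_k)^{1/3}\log\bigl(2+B(b_k)\bigr).
\]
This implies \eqref{eq:arc}.
\end{proof}

It remains to determine the size of $A$. The sets $V_i$ below and their
correlation estimate follow \cite[Section~2]{FuchsKim}.

\begin{lemma}\label{lem:arith}
We have $\int_\T|\log A-2\log S_j|\le C$.
\end{lemma}

\begin{proof}
Write $S=S_j$. For $T\ge1$ put
$\Sigma(T)=1+\sum_{i=1}^j\log(1+\min(a_i,T))$. Then $\Sigma(T)\ge j/2$, and so
\begin{equation}\label{eq:slow}
 \Sigma(\lambda T)\le\Sigma(T)+j\log\lambda\le(1+2\log\lambda)\Sigma(T)
 \qquad(\lambda\ge1).
\end{equation}
Since $j/2\le S\le(1+j)^2$, and $S=\Sigma(j)$ for $j\ge1$, we also get
\begin{equation}\label{eq:self}
 S/3\le\Sigma(S)\le3S .
\end{equation}

\emph{Upper tail.} We show that, for $T\ge1$,
\begin{equation}\label{eq:upper}
 |\{A>T^2\}|\le\int_\T\min(1,A/T^2)\le C\,\Sigma(T)/T .
\end{equation}
The integrand is subadditive in $A$, so groups of terms can be treated
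separately. We use $\int_\T\min(1,(\lambda\|\xi\|)^{-2})\,d\xi\le4/\lambda$.
It shows that a single term contributes at most $4/(T\br k)$. The terms with
$|k|\ge q$ together contribute $O(T^{-2})$, by Lemma~\ref{lem:AB}(i). By
symmetry it remains to treat $Q\le k<q_i$, where $Q=q_{i-1}$ and
$1\le i\le j$.

Those with $k\ge q_i/T$ contribute at most
\[
 \frac4T\bigl(1+\log\min(q_i/Q,T)\bigr)
 \le\frac CT\log\bigl(1+\min(a_i,T)\bigr).
\]
For the others write $k=r+lQ$ with $0\le r<Q$ and $1\le l\le q_i/(TQ)$. Then
$\|b_k-b_r\|\le l/q_i\le1/(TQ)$. Discard the points within $2/(TQ)$ of some
$b_r$, a set of measure at most $4/T$. Elsewhere
$\|\xi-b_k\|\ge\|\xi-b_r\|/2$, so the sum of these terms is at most
$C\sum_{0\le r<Q}(Q\|\xi-b_r\|)^{-2}$. They therefore contribute $O(1/T)$.
Summing over $i$ proves \eqref{eq:upper}.

\emph{Lower tail.} We show that there is an absolute $j_0$ such that
\begin{equation}\label{eq:lower}
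 |\{A<T^2/16\}|\le CT/\Sigma(T)\qquad(j\ge j_0,\ 32\le T\le S).
\end{equation}
Consider the indices $i\ge1$ with $q_i\le q/T$. For each integer $l$ with
$8a_i/T\le l\le a_i$, let $V_{i,l}$ be the union of the open arcs with
\[
 \text{center }b_k,\qquad(l-1)q_{i-1}<k\le lq_{i-1},\qquad
 \text{radius }\frac1{Tlq_{i-1}},
\]
and let $V_i=\bigcup_lV_{i,l}$. On such an arc
$\br kd_k\le2/T+2q_i/q\le4/T$. Hence $A\ge T^2/16$ on $V_i$.

For fixed $i$, the radii are at most $1/(4q_i)$ and the indices $k$ lie in
$[1,q_i]$. By Lemma~\ref{lem:blocks} the arcs are disjoint, so
\[
 |V_i|=\frac2T\sum_{8a_i/T\le l\le a_i}\frac1l
 \ge\frac cT\log\bigl(1+\min(a_i,T)\bigr).
\]
Indeed, the harmonic sum is at least $\log(1+a_i)$ if $a_i\le T/8$, and at
least $\log(T/16)$ otherwise. Only $O(\log T)$ indices $i\le j$ have
$q_i>q/T$. They contribute $O(\log^2T)=O(\log^2j)$ to $\Sigma(T)\ge j/2$.
Consequently $\sum_i|V_i|\ge c\,\Sigma(T)/T$ for large $j$.

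Lemma~\ref{lem:blocks}, applied with $q_{i-1}$ to each $V_{i,l}$, gives
$|V_i\cap I|\le|V_i|(|I|+C/q_{i-1})$ for every arc $I$. As $V_{i'}$ consists
of at most $q_{i'}$ disjoint arcs,
\[
 |V_i\cap V_{i'}|\le|V_i|\,|V_{i'}|+C|V_i|\,q_{i'}/q_{i-1}\qquad(i'<i).
\]
Since $\sum_{i'<i}q_{i'}\le4q_{i-1}$, the function
$X=\sum_i\mathbf1_{V_i}$ has variance at most $C\int X$. Chebyshev's
inequality gives $|\{X=0\}|\le C/\int X$, which proves \eqref{eq:lower}.

\emph{Conclusion.} Take $T=\lambda S$ in \eqref{eq:upper} and $T=S/\lambda$
in \eqref{eq:lower}. By \eqref{eq:slow} and \eqref{eq:self},
\[
 |\{A>\lambda^2S^2\}|+|\{A<S^2/(16\lambda^2)\}|
 \le C\,\frac{1+\log\lambda}\lambda\qquad(\lambda\ge1).
\]
For the second set this is first obtained for large $j$ and
$\lambda\le S/32$. It extends to $\lambda\le2S$ by monotonicity, and the set
is empty for $\lambda>2S$ because $A\ge1/36$. The same observation covers
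bounded $j$. Integration against $d\lambda/\lambda$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u(y)=\log|f(e^{2\pi iy})|$ for $y=\xi+i\eta$ in the cylinder
$\T\times(0,\infty)$. Then $\log|E|=u-2\pi\eta$, so
Lemmas~\ref{lem:compare} and \ref{lem:arith} give
\begin{equation}\label{eq:L1}
 \int_\T|u(\xi+i/q_j)-2\log S_j|\,d\xi\le C_t .
\end{equation}
When $q_j<q_*$, this follows instead from Lemma~\ref{lem:poles}. That lemma
also gives $u\le C_t+2\log^+(1/\eta)$ and $\int u(\xi+3i)\,d\xi\ge-C_t$.
Circular means of $\log|f|$ increase with the radius, and hence
\begin{equation}\label{eq:area}
 \int_0^3\!\int_\T|u|\,d\xi\,d\eta\le C_t .
\end{equation}

Write the nonzero elements of $Z_{\gamma,t}$ as
$\zeta=e^{2\pi i(\xi_\zeta+i\eta_\zeta)}$. Fix a smooth function
$0\le\rho\le1$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. For
$0<Y\le1$ put
\[
 N_\chi(Y)=2\pi\sum_\zeta\chi(\xi_\zeta)(\eta_\zeta-Y)_+\rho(\eta_\zeta).
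\]
The Laplacian of $\chi(\xi)(\eta-Y)_+\rho(\eta)$ has two parts. One is the
measure $\chi\,d\xi$ on the line $\eta=Y$. The other is a function supported
in $Y\le\eta\le3$ and bounded by $C\|\chi\|_{C^2}$. Green's formula,
\eqref{eq:area} and \eqref{eq:L1} therefore give
\begin{equation}\label{eq:Nchi}
 N_\chi(1/q_j)=2\log S_j\int_\T\chi+O_t(\|\chi\|_{C^2}).
\end{equation}

Now let $0<Y\le1$, and let $j$ be the largest index with $q_j\le1/Y$. We
claim that
\[
 0\le N_1(Y)-N_1(1/q_j)\le C_t .
\]
If $q_{j+1}$ exists, this follows from $N_1(Y)\le N_1(1/q_{j+1})$,
\eqref{eq:Nchi}, and the inequality $S_{j+1}\le CS_j$, which is clear from
\eqref{eq:S}. Otherwise $\theta$ is rational with denominator $q_j$. By
\eqref{eq:rational} there are then fewer than $2q_j$ zeros, and each
contributes at most $2\pi/q_j$ to the difference. Since
\[
 |N_\chi(Y)-N_\chi(1/q_j)|\le\|\chi\|_\infty\bigl(N_1(Y)-N_1(1/q_j)\bigr),
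\]
formula \eqref{eq:Nchi} remains true with $N_\chi(Y)$ on the left.

Halving $Y$ raises $j$ by at most two, so $N_1(Y/2)-N_1(Y)\le C_t$.
Together with Lemma~\ref{lem:poles}, this shows that at most $C_t/Y$ zeros
have $\eta_\zeta>Y$. Summing over dyadic values of $Y$ gives
$\sum_{\eta_\zeta\le2}\eta_\zeta^2\le C_t$. As
$1-|\zeta|=2\pi\eta_\zeta+O(\eta_\zeta^2)$, we conclude that
\[
 \sum_{\eta_\zeta>Y}(1-|\zeta|)\chi(\xi_\zeta)
 =N_\chi(Y)+O_t(\|\chi\|_\infty).
\]
For $r=e^{-2\pi Y}$ we have $Y/2\le1-r\le2\pi Y$, so $j(r)-j=O(1)$. This
proves \eqref{eq:main-chi} for $r\ge e^{-2\pi}$. For smaller $r$, both terms
in \eqref{eq:main-chi} are bounded. Taking $\chi=1$ gives \eqref{eq:main},
since a zero at the origin has multiplicity at most one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irrational}]
Here $j(r)\to\infty$, and $j\log2\le S_j\le1+j\log(1+j)$. Thus
\eqref{eq:main} gives the asymptotic formula. Dividing \eqref{eq:main-chi} by
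$2\log S_{j(r)}$ gives uniform distribution, because $C^2(\T)$ is dense in
$C(\T)$. In particular, the zeros accumulate on every arc.

Suppose that $\log q_j=O(j)$. Since $S_j\le1+j\log2+\log q_j$ and
$q_{j+2}\ge2q_j$, the quantities $S_j$, $j$, $\log q_j$ and $\log q_{j+1}$
are comparable for large $j$. So $S_{j(r)}$ is comparable to
$\log\frac1{1-r}$. The hypothesis holds when the $a_i$ are bounded, and for
almost every $\theta$ by \cite[Theorem~31]{Khinchin}.
\end{proof}

\section{Proof of Theorem~\ref{thm:rational} and Corollary~\ref{cor:sections}}
\label{sec:rational}

In this section $\theta=n/m$ and $\tau=e^{2\pi ix/m}$. We use the notation
of \eqref{eq:rational}, so that $N$ is the number of roots of $P$ in $\D$.

\begin{proof}[Proof of Theorem~\ref{thm:rational}\textup{(i)}]
For $m=1$ the polynomial $P$ is a nonzero constant. Let $m\ge3$. Since
$\Im x>0$, the numbers
\[
 \frac{2\pi^2}{m^2C_r}=1-\cos\frac{2\pi(r-x)}m,\qquad0\le r<m,
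\]
are distinct points of a nondegenerate ellipse. They do not lie on one line,
so Lemma~\ref{lem:stieltjes} gives $1\le N\le2m-3$.

For $m=2$ we have $C_0/C_1=-\bigl((1+\tau)/(1-\tau)\bigr)^2$. This is real
exactly when $\tau$ is real, that is, when $t\in(0,1)$. For all other $t$,
Lemma~\ref{lem:stieltjes} gives $N=1$. For $t\in(0,1)$, the equation $E=0$
reads $\tan^2\pi y=-C_0/C_1>0$. It has two real solutions modulo $1$, so both
roots of $P$ lie on the unit circle and $N=0$.

To prove simplicity, let $m\ge2$ and $x\to0$. Then $x^2C_0\to1$, while
$C_r\to m^{-2}\psi(r/m)\ne0$ for $r\ne0$. For such $r$,
\[
 -\frac{x^2}{4\pi^2}f(\omega_r+xv)\longrightarrow
 \frac1{(\omega_r-1)^2}+\frac{\psi(r/m)\,\omega_r}{m^2v^2}
\]
locally uniformly in $v\ne0$. The limit has two simple zeros. By Hurwitz's
theorem, $P$ has $2m-2$ distinct roots for small $x\in\HH$. The coefficients
of $P$ are rational functions of $\tau$. Its discriminant is therefore a
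nonzero rational function of $\tau$, and it has only finitely many zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}\textup{(ii)}]
In \eqref{eq:fphi} substitute $b+\ell\theta=a/m$. For $a\ge1$ let
$\ell_a\in[1,m]$ solve $\ell_an\equiv a\pmod m$. Summing over
$\ell\equiv\ell_a\pmod m$ gives
\[
 \frac m{16\pi^4}\,\zeta P(\zeta)
 =\sum_{a\ge1}a\tau^a\zeta^{\ell_a}\bigl(\ell_a+(m-\ell_a)\zeta^m\bigr).
\]
As $\ell_1$ is coprime to $m\ge3$, we have $2\ell_1\ne m$. On $|\zeta|=1$ the
first term thus has modulus at least $|\tau|\,|m-2\ell_1|\ge|\tau|$. The
other terms have total modulus at most $m|\tau|((1-|\tau|)^{-2}-1)$. This is
less than $|\tau|$ when $|\tau|\le1/(3m)$, because $(1-u)^2(1+3u)>1$ for
$0<u\le1/9$.

By Rouch\'e's theorem, $\zeta P$ has as many zeros in $\D$ as the first term.
That number is $\ell_1$ if $\ell_1>m/2$, and $\ell_1+m$ otherwise. In both
cases it equals $\nu$.
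\end{proof}

For part (iii) we study the winding of the trigonometric polynomial
\[
 G(y)=E(y)\sin^2(\pi my)=-\tfrac14\zeta^{1-m}P(\zeta),\qquad y\in\T .
\]
Call the $m$ arcs $[l/m,(l+1)/m]$ \emph{gaps}. A gap is \emph{bad} if $G$
takes a value in $(-\infty,0]$ on it. Let $\beta$ be the number of bad gaps.
Fix $K_0=K_0(t)$ such that $|\arg c_k|\le\pi/4$ for $|k|>K_0$.

\begin{lemma}\label{lem:winding}
If $m>2K_0+1$, then $|N-(m-1)|\le C_t\beta$.
\end{lemma}

\begin{proof}
We first bound the number of zeros of $\Re G$ in an open gap. All but at most
$2K_0+1$ of the numbers $\Re C_r$ are positive. Choose $y_0$ in the gap, as
close as we please to its right end. Put $v=\cot\pi(y_0-y)$ and
$v_r=\cot\pi(y_0-b_r)$. The part of the gap to the left of $y_0$ becomes the
half-line $v>\max_rv_r$, on which
\[
 \frac{\Re E}{\pi^2(1+v^2)}=\sum_r\frac{\lambda_r}{(v-v_r)^2}
 =\int_0^\infty se^{-vs}\sum_r\lambda_re^{v_rs}\,ds,\qquad
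 \lambda_r=(1+v_r^2)\Re C_r .
\]
We use two rules of Laguerre \cite[Part~V, Problems~77 and~80]{PolyaSzego}.
A Laplace transform has no more real zeros, with multiplicity, than its
integrand has sign changes. A real exponential sum has no more real zeros
than its coefficients, ordered by exponent, have sign changes. Hence $\Re G$
has at most $4K_0+2$ zeros in each open gap, with multiplicity.

Assume that $G$ has no real zeros. Its winding number is then $N-(m-1)$. If
$\beta=0$, this number is zero. Otherwise the remaining gaps form at most
$\beta$ runs, and $\arg G$ changes by less than $2\pi$ along each run. Along
a bad gap it changes by at most $(4K_0+3)\pi$. This proves the estimate.

In general $G(b_r)=\pi^2m^2C_r\ne0$, so the real zeros of $G$ lie inside bad
gaps and have total multiplicity at most $(4K_0+2)\beta$. Replace $G$ by
$G+i\delta$, with a small real $\delta$ for which there are no real zeros.
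This preserves $\Re G$ and creates no new bad gap. It changes the number of
roots in $\D$ by at most $(4K_0+2)\beta$, so the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}\textup{(iii)}]
By compactness and Lemma~\ref{lem:winding}, it suffices to show that
$\beta/m\to0$ along any admissible sequence with $m\to\infty$ and
$\theta\to\theta_*$ modulo $1$.

For $K\ge K_0$ let $E_K$ be the part of \eqref{eq:E} with $|k|\le K$. Let
$W_K$ be the closed sector $|\arg w|\le\sup_{|k|>K}|\arg c_k|$, including $0$,
and put
\[
 \mathcal B_K(\theta)=\{y\in\T:-E_K(y)\in W_K\}.
\]
For real $y$ other than a pole, $E(y)-E_K(y)\in W_K$. So
$E(y)\in(-\infty,0]$ implies $y\in\mathcal B_K(\theta)$. After clearing
denominators, $\mathcal B_K(\theta)$ is defined by two inequalities for real
trigonometric polynomials of degree $O(K)$. It thus has $O(K)$ components.
Also $\Re G(b_r)>0$ for all but $2K_0+1$ residues $r$. Therefore
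$\beta\le m|\mathcal B_K(\theta)|+O(K)$. Since $W_K$ is closed, Fatou's lemma
gives
\begin{equation}\label{eq:limsup}
 \limsup\beta/m\le|\mathcal B_K(\theta_*)|\qquad(K\ge K_0).
\end{equation}

Suppose that $\theta_*$ is irrational. The sum
$\sum_k\br k^{-2}\|y+k\theta_*\|^{-2}$ dominates the function $A$ for every
$j$, so it is infinite almost everywhere by Lemma~\ref{lem:arith}. Hence, for
the parameter $\theta_*$, we have $\Re E_K\to+\infty$ almost everywhere. The
right side of \eqref{eq:limsup} therefore tends to $0$ as $K\to\infty$.

Suppose that $\theta_*=n_*/m_*$ in lowest terms, and let $E_*$ and $C_r^*$
refer to $\theta_*$. The sectors $W_K$ shrink to $[0,\infty)$, so
\[
 \limsup_{K\to\infty}|\mathcal B_K(\theta_*)|
 \le|\{y:E_*(y)\in(-\infty,0]\}| .
\]
If the last measure is positive, then $E_*$ is real on $\T$ and all $C_r^*$
are real. By the proof of (i), either $m_*=2$ and $t\in(0,1)$, or $m_*=1$. In
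the latter case $C_0^*=-4\pi^2t/(1-t)^2$ must be negative, and again
$t\in(0,1)$. Under our hypotheses, the only case left is $m_*\le2$ with
$0<t<(3-2\sqrt2)^2$.

In that case write $\theta=\theta_*+\varepsilon$, with
$0\ne\varepsilon\to0$, and fix a finite union $J$ of closed arcs disjoint
from $m_*^{-1}\Z$. We have
\[
 E(y)=\sum_{v\in m_*^{-1}\Z}\ \sum_{k:\ k\theta_*\equiv v\ (1)}
 \frac{c_k}{(y+v+k\varepsilon)^2},
\]
where $k$ runs through one residue class modulo $m_*$. For fixed $v$ and
$L\ge2$, take the $2L$ indices of this class nearest to $-(y+v)/\varepsilon$.
Uniformly for $y\in J$, they satisfy $|k|\to\infty$ and
$\Re c_k=(1+o(1))\varepsilon^2(y+v)^{-2}$. Since $\psi\ge\pi^2$ on $\R$, they
also satisfy
\[
 \sum(y+v+k\varepsilon)^{-2}\ge\frac{\pi^2-2/(L-1)}{m_*^2\varepsilon^2}.
\]
All terms with $|k|>K_0$ have positive real part. Keep $E_K$ and these terms
for finitely many $v$, and let $\varepsilon\to0$. Then let $K$, $L$ and the
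range of $v$ grow. We obtain, uniformly on $J$ away from the poles of $E$,
\[
 \Re E(y)\ge\sum_{r=0}^{m_*-1}\Bigl(\Re C_r^*+\frac{\pi^2}{m_*^2}\Bigr)
 \psi(y+r\theta_*)-o(1).
\]
Now $|C_r^*|\le\pi^2m_*^{-2}\sinh^{-2}(\pi\Im x/m_*)$, and the hyperbolic sine
exceeds $1$ because $t<(3-2\sqrt2)^{m_*}$. So eventually $\Re E>0$ on $J$
away from the poles, and $\limsup\beta/m\le1-|J|$. Letting $|J|\to1$
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sections}]
Combine Corollary~\ref{cor:irrational} with Theorem~\ref{thm:rational}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:poly} and Corollary~\ref{cor:higher}}
\label{sec:poly}

We keep the notation of Lemma~\ref{lem:kernel}. Multiplying a row of $M$ by
a positive number leaves $U_M$ unchanged and rescales the corresponding
coordinate of $\Gamma$. The first step excludes irrational exponents. It uses
the winding vector that defines the order of a component of the complement
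of an amoeba; see \cite{FPT}.

\begin{lemma}\label{lem:discrete}
If $\Phi_\Gamma$ has no zeros in $\HH^d$, then each coordinate projection of
$\Gamma$ is a discrete subgroup of $\R$.
\end{lemma}

\begin{proof}
Let $\Gamma^*$ be the dual lattice. For $Y\in(0,\infty)^d$, the map
$\xi\mapsto\Phi_\Gamma(\xi+iY)$ sends the torus $\R^d/\Gamma^*$ into $\C^*$,
and its homotopy class does not depend on $Y$.

For a dense set of $Y$, the form $\mu\mapsto\mu\cdot Y$ is injective on
$\Gamma$. It then has a unique minimizer $\mu(Y)$ on $\Gamma_+$, since its
sublevel sets in $\Gamma_+$ are finite. At the height $TY$ with $T$ large,
the term of $\Phi_\Gamma$ indexed by $\mu(Y)$ exceeds in modulus the sum of
all the others. So the homotopy class is that of the character
$e^{2\pi i\mu(Y)\cdot\xi}$. Distinct characters are not homotopic, and hence
$\mu(Y)=\mu^0$ is independent of $Y$. Letting $Y$ tend to the coordinate
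vector $e_k$ gives
\begin{equation}\label{eq:minimal}
 \mu_k\ge\mu^0_k>0\qquad\text{for all }\mu\in\Gamma_+ .
\end{equation}

If the $k$th projection is not discrete, some $\mu\in\Gamma$ has
$0<\mu_k<\mu_k^0$. By Dirichlet's approximation theorem, there are points
$\mu'\in\Gamma$ arbitrarily close to $T(\mathbf1-e_k)$ with $T$ arbitrarily
large. For a suitable choice, $\mu+\mu'$ lies in $\Gamma_+$ and violates
\eqref{eq:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that $K_\Omega$ is zero-free. Then so is $\Phi_\Gamma$. By
Lemma~\ref{lem:discrete} we may rescale the rows of $M$ so that every
coordinate projection of $\Gamma$ equals $\Z$. We must show that
$\Gamma=\Z^d$, which is clear for $d=1$.

Let $d\ge2$, and consider the finite group $G=\Gamma^*/\Z^d\subset\T^d$.
Orthogonality of characters gives
\[
 \Phi_\Gamma(y)=\frac{(-4\pi^2)^{-d}}{|G|}\sum_{g\in G}
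 \prod_{k=1}^d\psi(y_k+g_k).
\]
Write $y=(y_1,y')$, and let $G_1$ be the set of first coordinates of elements
of $G$. Up to a constant factor, $\Phi_\Gamma$ equals
\[
 \sum_{b\in G_1}\lambda_b(y')\,\psi(y_1+b),\qquad
 \lambda_b=\sum_{g\in G,\ g_1=b}\Psi_g,\qquad
 \Psi_g(y')=\prod_{k=2}^d\psi(y_k+g_k).
\]
As the first projection of $\Gamma$ is $\Z$, the group $G$ has no nonzero
element of the form $(g_1,0,\dots,0)$. Thus $g$ is determined by
$(g_2,\dots,g_d)$. Distinct translates of $\psi$ have different poles, so the
functions $\Psi_g$, $g\in G$, are linearly independent. It follows that the
$\lambda_b$ are linearly independent as well.

Assume that $G_1\ne\{0\}$. With $\zeta=e^{2\pi iy_1}$, the sum above is
$-4\pi^2\zeta R(\zeta)$, where
\[
 R(\zeta)=\sum_{b\in G_1}
 \frac{\lambda_b(y')\,e^{-2\pi ib}}{(\zeta-e^{-2\pi ib})^2},\qquad
 R(0)=\sum_{b\in G_1}e^{2\pi ib}\lambda_b(y').
\]
By linear independence, $R(0)$ and all the $\lambda_b$ are nonzero for $y'$
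in some open ball. For these $y'$, the function $R$ has no zeros in $\D$.
Lemma~\ref{lem:stieltjes} shows that each holomorphic function
$\lambda_b/\lambda_0$ is real on the ball, and hence constant. This
contradicts linear independence. So $G_1=\{0\}$, and the same argument
applies to every coordinate. Therefore $G=\{0\}$, $\Gamma=\Z^d$ and
$M\in GL_d(\Z)$.

Conversely, let $M\in GL_d(\Z)$ and $F_i(z)=\prod_kz_k^{M_{ik}}$. Then $F$
maps $U_M$ biholomorphically onto $(\D^*)^d$, and on $U_M\times U_M$
\[
 K_\Omega(z,w)=\frac{\det F'(z)\,\overline{\det F'(w)}}
 {\pi^d\prod_i\bigl(1-F_i(z)\overline{F_i(w)}\bigr)^2}.
\]
This settles the case $\Omega=U_M$. If $\Omega$ is bounded, the bounded
functions $F_i$ extend holomorphically to $\Omega$, with $|F_i|<1$ by the
maximum principle. The formula then holds on $\Omega\times\Omega$. Since
$K_\Omega(z,z)>0$ on a bounded domain, $\det F'$ has no zeros. Hence neither
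does $K_\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
The domain is bounded, and its matrix has the rows
$e_i-(p_{i+1}/p_i)e_{i+1}$, $i<d$, and $e_d$. A triangular matrix in
$GL_d(\Z)$ with positive diagonal has all diagonal entries equal to $1$. So
the condition of Theorem~\ref{thm:poly} holds exactly when every
$p_{i+1}/p_i$ is an integer.
\end{proof}

\end{document}
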